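\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Poisson Law for the Discrete Orbits of the Non-Arithmetic Hecke Triangle Groups and Veech Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

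\begin{document}
\maketitle

\begin{abstract}
The visible points of the integer lattice are uniformly separated, and they leave arbitrarily large holes in the plane. Much less is known about the local structure of their non-arithmetic analogues, the orbits $\Lambda_q = G_q(1,0)^T$ of the Hecke triangle groups and the sets of holonomy vectors of lattice surfaces. We prove that each of these sets, seen from a random point of a line in a cusp direction, converges to a Poisson process as the distance of the line from the origin tends to infinity outside a set of density zero (\cref{thm:poisson}). Along the way, we show that the denominators of the corresponding Farey fractions equidistribute in almost all intervals of bounded length (\cref{thm:heights}). It follows that these sets contain every finite pattern to any accuracy, and in particular have arbitrarily large holes. This answers a question of C. Wu: the holonomy vectors of a lattice surface are never relatively dense.
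\end{abstract}

\section{Introduction}

The \emph{visible lattice points} are the elements of the set
\begin{equation*}
\Lambda_3 = \SL(2,\ZZ)(1,0)^T = \{(x,y)^T \in \ZZ^2 \mid \gcd(x,y) = 1\},
\end{equation*}
and their slopes are the Farey fractions. Three classical facts describe how this set lies in the plane.
\begin{enumerate}
\item It has density $6/\pi^2$ in every large sector.
\item Its points have integer coordinates, and so they do not cluster.
\item By the Chinese remainder theorem, it misses arbitrarily large discs \cite{HS}.
\end{enumerate}
Replacing $\SL(2,\ZZ)$ with the Hecke triangle group
\begin{equation*}
G_q = \left\langle \begin{pmatrix} 0 & -1 \\ 1 & 0\end{pmatrix}, \begin{pmatrix} 1 & \lambda_q \\ 0 & 1 \end{pmatrix} \right\rangle, \qquad \lambda_q = 2\cos(\pi/q),
\end{equation*}
gives a discrete set $\Lambda_q = G_q(1,0)^T$. More generally, W. Veech \cite{V89} showed that the holonomy vectors of the saddle connections of a lattice surface form a finite union of discrete orbits of its Veech group. The first fact holds for all of these sets \cite{V98, BNRW}, and the statistics of their slopes are well understood. J. Athreya, J. Chaika, and S. Leli\`evre \cite{ACL} found the slope gap distribution of the golden L, and D. Taha \cite{Taha} obtained the equidistribution and slope gaps of every $\Lambda_q$ from an analogue of the Boca-Cobeli-Zaharescu map. The other two facts concern a window of bounded size far from the origin. The usual renormalization turns such a window into a shrinking target, which equidistribution of horocycles does not resolve.

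B. Weiss asked for which translation surfaces the holonomy vectors are both uniformly discrete and relatively dense (see \cite{Wu, Adiceam}). In 2014, C. Wu \cite{Wu} showed that they are not relatively dense for arithmetic lattice surfaces, and not uniformly discrete for non-arithmetic ones. He asked whether they can be relatively dense in the non-arithmetic case. Later, C. Burrin and S. Fairchild \cite{BF} bounded the number of close pairs, and showed that the pair correlation is Poissonian on average over linear deformations of the set. For the golden L, S. Bashan \cite{Bashan} found arbitrarily tight triples of vectors. Most recently, B. Dozier \cite{Dozier} found discs of radius $1$ that contain arbitrarily many of them, by an argument that he notes extends to other quadratic fields.

In this paper, we determine the local statistics of all of these non-arithmetic sets along lines in a cusp direction. Let $\Lambda$ be one of them, of density $\kappa$, rotated so that the horizontal is a cusp direction. Our main result (\cref{thm:poisson}) is that $\Lambda - (x,t)^T$, with $x$ spread uniformly over the real line, converges to the Poisson process of intensity $\kappa$ as $t \to \infty$ outside a set of density zero. For instance, for any rectangle $B$ and integer $k \geq 0$,
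\begin{equation*}
\lim_{X \to \infty} \frac{1}{X} \left|\left\{x \in [0,X] \mid \#\left(\Lambda \cap ((x,t)^T + B)\right) = k\right\}\right| \longrightarrow e^{-\kappa|B|}\frac{(\kappa|B|)^k}{k!}.
\end{equation*}
No average over groups or surfaces is taken. It follows that the translates of $\Lambda$ approximate every closed subset of the plane. The empty set answers Wu's question, and finite sets give clusters of any size and shape, for every non-arithmetic lattice surface.

The points of $\Lambda$ on a line $y = c$ form a periodic set with period proportional to $c$. The constructions of Wu and Dozier use this periodicity for a few chosen lines. To produce a hole, one has to control all the lines that cross a window, and their periods satisfy many rational relations. We use the fact that these relations are preserved by Galois conjugation. This lets us slide the lines against each other, at speeds governed by the conjugates of their heights, without changing the statistics. We show that these speeds typically have different orders of magnitude, which makes the lines independent. We also have to show that the heights are evenly spread at the unit scale. Here the main term has order $t$, below the error terms $O(t^{4/3})$ that spectral methods give for such counts \cite{BNRW}, and we use higher order Fourier analysis instead.

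\subsection{Organization}

\begin{itemize}
\item In \cref{sec:pairs}, we count close pairs (\cref{lem:pairs}), and decompose the heights of $\Lambda$ into long arithmetic progressions (\cref{prop:progressions}).
\item In \cref{sec:galois}, we show that nearby points of $\Lambda$ typically have heights whose Galois conjugates are of very different sizes (\cref{thm:separation}).
\item In \cref{sec:heights}, we prove that the heights equidistribute in almost all bounded intervals (\cref{thm:heights}).
\item In \cref{sec:poisson}, we prove the Poisson law (\cref{thm:poisson}).
\item In \cref{sec:applications}, we apply it to holes and patterns (\cref{cor:patterns}), lattice surfaces (\cref{cor:surfaces}), and the sets $\Lambda_q$ (\cref{cor:hecke}).
\end{itemize}

\subsection{Notation}

We write $B_R$ for the closed disc of radius $R$ about the origin, $\bv \wedge \bw$ for the determinant of two vectors, $e(t) = e^{2\pi i t}$, and $\|t\|$ for the distance from $t$ to $\ZZ$. The \emph{height} of $\bw = (x,y)^T$ is $y$, and $\theta(\bw) = x/y$. The coordinates of $\bw'$ are always $x', y'$.

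Throughout, $\Gamma$ is a lattice in $G = \SL(2,\RR)$ in which the stabilizer of $\be_1 = (1,0)^T$ is generated by
\begin{equation*}
T = \begin{pmatrix} 1 & \lambda \\ 0 & 1 \end{pmatrix}, \qquad \lambda > 0.
\end{equation*}
Every non-uniform lattice has this form after a rotation. The set $\Lambda$ is a non-empty finite union of discrete $\Gamma$-orbits in $\RR^2 \setminus \{0\}$. From \cref{sec:galois} on, we assume that
\begin{equation}
\label{eq:hypothesis}
\tr(\gamma_0)^2 \notin \QQ \quad \text{for some } \gamma_0 \in \Gamma. \tag{H}
\end{equation}
Conjugating by a diagonal matrix does not affect the main theorems, so \emph{in \cref{sec:pairs,sec:galois}, and in all proofs, we take $\lambda = 1$}. Implied constants may depend on $\Gamma$ and $\Lambda$. We use the following standard facts.
\begin{enumerate}
\item Each vector of $\Lambda$ is fixed by a non-trivial unipotent element of $\Gamma$, and an element of $\Gamma$ that preserves its line acts on it by $\pm 1$. The non-zero lower left entries of elements of $\Gamma$ have absolute value at least $1/\lambda$. (See \cite[\S\S 2--3]{BF}.)
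\item There is a $\kappa > 0$ such that the measures $R^{-2}\sum_{\bw \in \Lambda} \delta_{\bw/R}$ converge vaguely to $\kappa\, dx\, dy$ as $R \to \infty$ \cite{V98, BNRW}.
\item Long closed horocycles equidistribute in $\Gamma \backslash G$ \cite{Sarnak}.
\end{enumerate}

For $c > 0$, let $\varphi(c)$ be the number of points $(x,c)^T \in \Lambda$ with $0 \leq x < \lambda c$. (For $\Lambda_3$, this is Euler's function.) By $T$-invariance, $\Lambda$ has linear density $\varphi(c)/(\lambda c)$ on the line $y = c$. A bounded interval contains finitely many heights of points of $\Lambda$. With $\lambda = 1$, we put
\begin{equation*}
\Lambda(Y) = \{\bw \in \Lambda \mid Y \leq y < 2Y,\ 0 \leq x < y\}, \qquad \mu_Y = \frac{1}{\kappa Y}\sum_{\bw \in \Lambda(Y)} \frac{\delta_{\bw}}{y}.
\end{equation*}
Each point has mass comparable to $Y^{-2}$, and the total mass tends to $1$ as $Y \to \infty$. For a function $g$ on $\RR$, we write $\mu_Y(g)$ for the integral of $g(y)$. Everything we prove for $\Lambda$ applies to $\Lambda_0 = \Gamma\be_1$, whose density and measures we denote by $\kappa_0$ and $\mu^0_Y$.

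\section{Close Pairs and Arithmetic Progressions in the Discrete Orbits}
\label{sec:pairs}

\subsection{Counting Close Pairs}

The bound on the total number of close pairs below is due to Burrin and Fairchild \cite{BF}. We need a version for subsets, and so we give a direct proof.

\begin{lemma}
\label{lem:pairs}
Let $R, L, Y \geq 1$. The following are true.
\begin{enumerate}
\item For all $D > 0$, the pairs in $\Lambda^2$ with $0 < |\bw \wedge \bw'| \leq D$ form $O(D^2)$ orbits of $\Gamma$. An interval of length $1/Y$ contains $\theta(\bw)$ for $O(Y)$ points $\bw \in \Lambda(Y)$.
\item Call a pair of distinct points of $\Lambda$ \emph{close} if $|\bw| \leq R$ and $|\bw - \bw'| \leq L$. Any $n$ orbits of pairs contain $O_L(R\sqrt{n} + 1)$ close pairs, and there are $O_L(R^2)$ close pairs in all.
\item A union of $n$ unit squares contains $O(R\sqrt{n})$ points of $\Lambda \cap B_R$. In particular, the points whose heights lie in a union of $n$ unit intervals have $\mu_Y$-measure $O(\sqrt{n/Y})$.
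\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim: We can take $\bw$ from a finite set of representatives. A unipotent element fixing $\bw$ acts by $\bw' \mapsto \bw' + s(\bw \wedge \bw')\bw$ with $s \neq 0$, and so one of its powers moves $\bw'$ into a disc of radius $O(D)$ about the origin. Since $\#(\Lambda \cap B_r) = O(r^2)$ for all $r > 0$, the bound follows. In particular, the non-zero wedge products are bounded away from zero, so the distinct values of $\theta$ on $\Lambda(Y)$ are $\gg Y^{-2}$ apart. Each value is taken $O(1)$ times, because the ratio of two parallel vectors of $\Lambda$ has finitely many possible values.

For the second claim: The last observation shows that there are $O_L(1)$ parallel close pairs. Fix a pair with $D = |\bw \wedge \bw'| > 0$, and put $\bv = \bw' - \bw$. Let $\mathcal{U}$ be a neighborhood of the identity whose elements have norm at most $2$, and whose translates $\mathcal{U}\gamma$, $\gamma \in \Gamma$, are disjoint. If $(\gamma\bw, \gamma\bw')$ is close, then
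\begin{equation*}
\mathcal{U}\gamma \subseteq \{g \in G \mid |g\bw| \leq 2R,\ |g\bv| \leq 2L\}.
\end{equation*}
The matrices whose two columns have lengths at most $\alpha$ and $\beta$ have Haar measure $\ll \int_{|\bz| \leq \alpha} \beta|\bz|^{-1}d\bz \ll \alpha\beta$. After a right translation, the displayed set is of this form with $\alpha = 2R$ and $\beta = 2L/D$. The orbit of $(\bw,\bw')$ thus contains $O(RL/D)$ close pairs. By the first claim, the $k$th smallest value of $D$ among the orbits is $\gg \sqrt{k}$, and summing gives $O(RL\sqrt{n})$. Only the $O(R^2L^2)$ orbits with $D \leq RL$ contain close pairs, which gives the total.

For the third claim: The sum of the squares of the numbers of points of $\Lambda \cap B_R$ in the cells of the unit grid is $O(R^2)$ by the second claim. Now apply the Cauchy-Schwarz inequality. The points of $\Lambda(Y)$ with heights in $n$ unit intervals lie in $O(nY)$ unit squares.
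\end{proof}

\subsection{Decomposing the Heights into Progressions}

Let $\mathscr{D}(A)$ be the set of matrices
\begin{equation*}
\gamma = \begin{pmatrix} p & \ast \\ a & b \end{pmatrix} \in \Gamma, \qquad A \leq a < 2A, \quad 0 \leq p, b < a.
\end{equation*}
Taking the first column identifies $\mathscr{D}(A)$ with $\Lambda_0(A)$, and so we regard $\mu^0_A$ as a measure on $\mathscr{D}(A)$. Given $M \geq 20$, put $Y' = Y/(MA)$. For $\gamma \in \mathscr{D}(A)$ and $\bw' \in \Lambda(Y')$, the vectors $\gamma T^j\bw'$, $j \in \ZZ$, have heights
\begin{equation}
\label{eq:progression}
y_j = ax' + (b + ja)y' = d(j + \xi), \qquad d = ay' \in \left[\frac{Y}{M}, \frac{4Y}{M}\right), \qquad \xi = \frac{x'}{y'} + \frac{b}{a} \in [0,2).
\end{equation}
There are $Y/d + O(1)$ indices with $Y \leq y_j < 2Y$, and they satisfy $M/4 - 2 < j < 2M$. We define the average of a function $g$ over this progression by
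\begin{equation*}
\mathcal{P}g(\gamma,\bw') = \frac{d}{Y}\sum_{j \,:\, Y \leq y_j < 2Y} g(y_j).
\end{equation*}
The progressions cover only a small part of $\Lambda(Y)$, but that part is a fair sample.

\begin{proposition}
\label{prop:progressions}
Let $M \geq 20$, let $Y = Y_n \to \infty$, and let $g_n : \RR \to \CC$ be uniformly bounded. Then
\begin{equation*}
\limsup_{n \to \infty} |\mu_{Y}(g_n)| \leq \liminf_{A \to \infty}\, \limsup_{n \to \infty} \left|(\mu^0_A \otimes \mu_{Y'})(\mathcal{P}g_n)\right|.
\end{equation*}
\end{proposition}

\begin{proof}
From the definitions,
\begin{equation}
\label{eq:unfold}
(\mu^0_A \otimes \mu_{Y'})(\mathcal{P}g) = \frac{M}{\kappa_0\kappa Y^2}\sum_{\gamma \in \mathscr{D}(A)}\ \sum_{\bw' \in \Lambda(Y')}\ \sum_{j \,:\, Y \leq y_j < 2Y} g(y_j).
\end{equation}
For fixed $\gamma$, the vectors $\gamma T^j\bw'$ run once over the $\bw \in \Lambda$ with $Y' \leq py - ax < 2Y'$. This condition is unchanged when $T$ is applied to both $\bw$ and $(p,a)^T$. Hence \eqref{eq:unfold} equals $(\kappa Y^2)^{-1}\sum_{\bw \in \Lambda(Y)} g(y)W_A(\bw/Y)$, where
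\begin{equation*}
W_A(x,y) = \frac{M}{\kappa_0}\,\#\left\{(p,a)^T \in \Lambda_0 \;\middle|\; A \leq a < 2A,\ \frac{1}{MA} \leq py - ax < \frac{2}{MA}\right\}
\end{equation*}
on the region $\Omega = \{1 \leq y < 2,\ 0 \leq x < y\}$.

The condition implies $0 < p/a - x/y < 2/(MA^2)$, while the fractions $p/a$ are at least $1/(4A^2)$ apart. So $W_A \leq M/\kappa_0$. For fixed $y$, each $(p,a)^T$ contributes an interval of values of $x$ of length $1/(MAa)$, within $O(A^{-2})$ of $py/a$. For a continuous function $\psi$ supported in the interior of $\Omega$, the equidistribution of $\Lambda_0/A$ gives
\begin{equation*}
\int W_A\psi\, dx = \frac{1}{\kappa_0 A}\sum_{(p,a)} \frac{\psi(py/a, y)}{a} + o(1) \longrightarrow \frac{1}{y}\int \psi\, dx
\end{equation*}
as $A \to \infty$. It follows that $W_A \to 1/y$ in the weak-$\ast$ topology of $L^\infty(\Omega)$.

Pass to a subsequence along which the upper limit on the left of the proposition is attained, and the measures $(\kappa Y^2)^{-1}\sum_{\bw \in \Lambda(Y)} g_n(y)\delta_{\bw/Y}$ converge. They are dominated by measures converging to a multiple of Lebesgue measure. The limit therefore has a bounded density $\varrho$, and the integrals of Riemann integrable functions converge. Thus $\mu_Y(g_n) \to \int_\Omega \varrho/y$, while \eqref{eq:unfold} tends to $\int_\Omega \varrho W_A$. The second integral tends to the first as $A \to \infty$.
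\end{proof}

\section{The Galois Conjugates of the Heights}
\label{sec:galois}

By \eqref{eq:hypothesis}, there is a field automorphism $\sigma$ of $\CC$ that moves $\tr(\gamma_0)^2$. We fix one, apply it to vectors and matrices entry by entry, and define
\begin{equation*}
m(c) = \log\left|c^\sigma/c\right|
\end{equation*}
for real $c \neq 0$. Note that $m(cc') = m(c) + m(c')$, and that $m$ vanishes on the non-zero rationals.

\begin{theorem}
\label{thm:separation}
There are a function $K = K(Y) \leq Y$ tending to infinity, and subsets $\Lambda^\ast(Y) \subseteq \Lambda(Y)$ with $\mu_Y(\Lambda(Y) \setminus \Lambda^\ast(Y)) \to 0$, such that the following are true for large $Y$.
\begin{enumerate}
\item Distinct points of $\langle T \rangle\Lambda^\ast(Y)$ of the same height are more than $K$ apart.
\item For any two closed intervals $I$ and $J$ of length $K$, the sum of $1/y$ over the points of $\Lambda^\ast(Y)$ with $y \in I$ and $m(y) \in J$ is at most $2/K$.
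\end{enumerate}
\end{theorem}

We first need two lemmas, which say that neither the directions nor the lengths of the vectors $\bw^\sigma$ concentrate.

\subsection{The Directions of the Conjugates}

\begin{lemma}
\label{lem:directions}
For each $\epsilon > 0$ there is a $\delta > 0$ such that, for all large $R$ and all non-zero $\bz \in \CC^2$,
\begin{equation*}
\#\{\bw \in \Lambda \cap B_R \mid |\bw^\sigma \wedge \bz| \leq \delta|\bw^\sigma||\bz|\} \leq \epsilon R^2.
\end{equation*}
In particular, taking $\bz = \be_1$, we have $|(x/y)^\sigma| \leq 1/\delta$ for all but $\epsilon R^2$ points of $\Lambda \cap B_R$.
\end{lemma}

\begin{proof}
Consider the measures $R^{-2}\sum_{\bw \in \Lambda}\delta_{(\bw/R, [\bw^\sigma])}$ on $\RR^2 \times \PP^1(\CC)$. They are invariant under $\Gamma$, acting by $\gamma$ on the first factor and by $\gamma^\sigma$ on the second. If the lemma fails, then some limit $\nu$ of these measures has $\nu(B_1 \times \{\zeta\}) > 0$ for some $\zeta \in \PP^1(\CC)$.

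The measure $\nu$ is $\Gamma$-invariant, and projects to $\kappa\,dx\,dy$. Let $f$ be the density of $\nu(\cdot \times \{\zeta\})$, and let $\Gamma_\zeta$ be the stabilizer of $\zeta$. Then $f$ is $\Gamma_\zeta$-invariant, and $\sum_{\gamma \in \Gamma_\zeta\backslash\Gamma} f \circ \gamma \leq \kappa$ almost everywhere. So $g \mapsto f(g\be_1)$ is a non-zero, bounded, integrable function on $\Gamma_\zeta \backslash G$. It is right invariant under the upper unipotent subgroup. In a unitary representation of $G$, a vector fixed by this subgroup is fixed by $G$ \cite{Moore}. The function is therefore constant, and $\Gamma_\zeta$ is a lattice. This is impossible, since $\sigma$ embeds $\Gamma_\zeta$ in a solvable subgroup of $\SL(2,\CC)$.
\end{proof}

\subsection{The Lengths of the Conjugates}

\begin{lemma}
\label{lem:lengths}
Fix $K > 0$. Uniformly over the intervals $J$ of length $K$,
\begin{equation*}
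\mu_Y\{m(y) \in J\} = o(1), \qquad \text{and} \qquad \#\{\bw \in \Lambda \cap B_R \mid \log|\bw^\sigma| \in J\} = o(R^2),
\end{equation*}
as $Y, R \to \infty$.
\end{lemma}

\begin{proof}
We first find $\gamma_1, \gamma_2 \in \Gamma$ whose lower left entries $a_1, a_2 > 0$ have $m(a_1) \neq m(a_2)$. Let $t = \tr(\gamma_0)$. The lower left entries of $\gamma_0, \gamma_0^2, \gamma_0^3$ are $a$, $at$, $a(t^2 - 1)$, and none is zero because $t^2 \notin \QQ$. If $m$ agreed on all three, then $|(t^2)^\sigma| = t^2$ and $|(t^2)^\sigma - 1| = |t^2 - 1|$, which forces $(t^2)^\sigma = t^2$. So two of these matrices, inverted if necessary, will do.

Put $\Phi(Y) = \mu_Y(e^{i\tau m})$ and $\Phi^0(Y) = \mu^0_Y(e^{i\tau m})$. We claim that $\Phi(Y) \to 0$ whenever
\begin{equation}
\label{eq:tau}
\tau(m(a_1) - m(a_2)) \notin 2\pi\ZZ.
\end{equation}
Suppose instead that $\ell = \limsup|\Phi(Y)| > 0$. By \eqref{eq:progression},
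\begin{equation}
\label{eq:additive}
m(y_j) = m(a) + m(y') + \log\left|\frac{j + \xi^\sigma}{j + \xi}\right|.
\end{equation}
If $|\xi^\sigma| \leq \sqrt{M}$ and $M$ is large, then the last term is $O(M^{-1/2})$ for the indices occurring in $\mathcal{P}$. Apply \cref{lem:directions} to the vectors $\bw' \in \Lambda$, and to the distinct vectors $\gamma^{-1}\be_1 = (b,-a)^T \in \Lambda_0$. It shows that, for large $A$ and $Y'$, the set where $|\xi^\sigma| > \sqrt{M}$ has $\mu^0_A \otimes \mu_{Y'}$-measure at most a quantity that tends to $0$ as $M \to \infty$. Up to an error of the same kind, $(\mu^0_A \otimes \mu_{Y'})(\mathcal{P}e^{i\tau m})$ therefore equals $\Phi^0(A)\Phi(Y')$. Applying \cref{prop:progressions} and letting $M \to \infty$, we get
\begin{equation*}
\ell \leq \ell \liminf_{A \to \infty}|\Phi^0(A)|.
\end{equation*}
So $|\Phi^0(Y)| \to 1$. That is, there are numbers $\zeta_Y$ such that $e^{i\tau m(y)} = \zeta_Y + o(1)$ for all but $o(Y^2)$ points of $\Lambda_0(Y)$.

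Now fix a large $M$. For $\bw' \in \Lambda_0(Y/M)$ and $i = 1, 2$, choose $j$ so that $\bw_i = \gamma_iT^j\bw'$ has height in $[Y,2Y)$. Then $j \asymp M$, with constants depending on $\gamma_i$. Also, $\theta(\bw_i)$ is within $2/M$ of $\theta(\gamma_i\be_1)$, so distinct $\bw'$ give distinct $T$-orbits of $\bw_i$. By \cref{lem:directions}, there are $\gg Y^2/M^2$ choices of $\bw'$ for which $|(x'/y')^\sigma|$ is bounded by a constant independent of $M$. When $Y$ is large, we can pick one of them so that $e^{i\tau m} = \zeta_Y + o(1)$ at the heights of both $\bw_1$ and $\bw_2$. By the identity \eqref{eq:additive}, the values of $m$ at these heights are $m(a_i) + m(y') + O(1/M)$. Hence $e^{i\tau(m(a_1) - m(a_2))} = 1 + O(1/M)$ for every large $M$, contradicting \eqref{eq:tau}.

Thus $\Phi(Y) \to 0$ for all but countably many $\tau$. Majorizing the indicator of $J$ by a Fej\'er kernel gives $\mu_Y\{m(y) \in J\} \ll K\int_{|\tau| \leq 1/K}|\Phi(Y)|\,d\tau$, and the first assertion follows by dominated convergence.

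For the second assertion, discard the $O(\epsilon R^2)$ points of $\Lambda \cap B_R$ with $|y| < \epsilon R$ or $|y^\sigma| \leq \delta|\bw^\sigma|$, where $\delta$ is given by \cref{lem:directions}. The others satisfy $\log|\bw^\sigma| = m(y) + \log R + O_\epsilon(1)$. They lie in $O_\epsilon(1)$ sets of the form $T^k\Lambda(Y)$ or $-T^k(-\Lambda)(Y)$, with $Y \asymp_\epsilon R$. We conclude by applying the first assertion to $\Lambda$ and $-\Lambda$.
\end{proof}

\subsection{The Conjugates of Nearby Points}

\begin{proof}[Proof of \cref{thm:separation}]
Call $\bw \in \Lambda(Y)$ \emph{$K$-bad} if there is a $\bw' \in \Lambda \setminus \{\bw\}$ with
\begin{equation*}
|\bw - \bw'| \leq 4K \qquad \text{and} \qquad |m(y) - m(y')| \leq K.
\end{equation*}
We show that, for fixed $K$, there are $o(Y^2)$ such points. Fix $\epsilon > 0$.

We first move the triple $\be_1, \bw, \bw'$ into a disc of radius $O(\sqrt{Y})$. Let
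\begin{equation*}
g_\theta = \begin{pmatrix} 1 & \theta \\ 0 & 1 \end{pmatrix}\begin{pmatrix} Y^{-1/2} & 0 \\ 0 & Y^{1/2} \end{pmatrix}.
\end{equation*}
The closed horocycles $\{\Gamma g_\theta \mid 0 \leq \theta \leq 1\}$ equidistribute, and $g_{\theta'}^{-1}g_\theta$ is bounded when $|\theta - \theta'| \leq 1/Y$. So there is a compact set $\mathcal{K} \subset G$, independent of $Y$, such that $g_\theta \in \Gamma\mathcal{K}$ for all $\theta \in [0,1]$ outside $O(\epsilon Y)$ intervals of length $1/Y$. By \cref{lem:pairs}, we can discard $O(\epsilon Y^2)$ points and assume that $\gamma g_{\theta(\bw)} \in \mathcal{K}$ for some $\gamma \in \Gamma$. The matrix $g_{\theta(\bw)}^{-1}$ maps $\be_1$, and every point within $4K$ of $\bw$, to a vector of length $O_K(\sqrt{Y})$. Hence
\begin{equation*}
\bv = \gamma\be_1, \qquad \bz = \gamma\bw, \qquad \bz' = \gamma\bw'
\end{equation*}
all lie in $B_R$, where $R = C\sqrt{Y}$ and $C$ depends only on $\epsilon$ and $K$.

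Let $\mathcal{E}$ be the set of pairs $(\bv,\bz) \in (\Lambda_0 \cap B_R) \times (\Lambda \cap B_R)$ with $|\bv^\sigma \wedge \bz^\sigma| \leq \delta|\bv^\sigma||\bz^\sigma|$. By \cref{lem:directions}, we can choose $\delta$ so that $\#\mathcal{E} \leq \epsilon^2Y^2$ for large $Y$. Let $\mathcal{B}$ be the set of $\bw' \in \Lambda$ within $4K$ of $\Lambda(Y)$ such that $(\be_1,\bw')$ is $\Gamma$-equivalent to a pair in $\mathcal{E}$. Each pair accounts for at most one $T$-orbit, so $\#\mathcal{B} \ll \epsilon^2Y^2$. By the third claim of \cref{lem:pairs}, only $O_K(\epsilon Y^2)$ points of $\Lambda(Y)$ are within $4K$ of $\mathcal{B}$. We discard these as well.

Let $\bw$ be a remaining bad point, with partner $\bw'$. Since $y = \bv \wedge \bz$ and $y' = \bv \wedge \bz'$, both
\begin{equation*}
\frac{|y^\sigma|}{|\bv^\sigma||\bz^\sigma|} \qquad \text{and} \qquad \frac{|y'^\sigma|}{|\bv^\sigma||\bz'^\sigma|}
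\end{equation*}
lie in $[\delta,1]$. It follows that $\log|\bz^\sigma|$ and $\log|\bz'^\sigma|$ differ by at most $K + 1 + \log(1/\delta)$. By \cref{lem:lengths}, there are $o(R^4) = o(Y^2)$ such pairs $(\bz,\bz')$ in $\Lambda \cap B_R$. So $(\bw,\bw')$ belongs to one of $o(Y^2)$ orbits, and the second claim of \cref{lem:pairs} leaves $o(Y^2)$ possibilities. As $\epsilon$ was arbitrary, the number of $K$-bad points is $o(Y^2)$.

This remains true when $K = K(Y)$ tends to infinity slowly enough. Let $\Lambda^\ast(Y)$ consist of the points that are not $K(Y)$-bad. The first claim of the theorem is immediate, since $T$ acts on each horizontal line by a translation. For the second, suppose that two distinct points of $\Lambda^\ast(Y)$ have heights in $I$, values of $m$ in $J$, and $|\theta(\bw) - \theta(\bw')| \leq K/Y$. Then
\begin{equation*}
|x - x'| \leq \theta(\bw)|y - y'| + y'|\theta(\bw) - \theta(\bw')| \leq 3K,
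\end{equation*}
and $\bw$ is bad. So the values of $\theta$ in question are $K/Y$-separated in $[0,1)$. There are at most $2Y/K$ of them, and each point has $1/y \leq 1/Y$.
\end{proof}

\section{The Distribution of the Heights in Bounded Intervals}
\label{sec:heights}

\begin{theorem}
\label{thm:heights}
Assume \eqref{eq:hypothesis}. Let $\psi$ be a continuous function of compact support on $\RR$, or the indicator of a bounded interval. Then
\begin{equation*}
\lim_{Y \to \infty}\frac{1}{Y}\int_Y^{2Y}\left|\sum_{c > 0}\frac{\varphi(c)}{\lambda c}\psi(c - t) - \kappa\int_\RR\psi\right|dt = 0.
\end{equation*}
\end{theorem}

We prove this by showing that the heights correlate neither with Gowers uniform functions nor with nilsequences. In this section, $Y = Y_n$ is a sequence tending to infinity, and
\begin{equation*}
\mathcal{D}_n(g) = \mu_Y(g) - \frac{1}{Y}\int_Y^{2Y}g(t)\,dt.
\end{equation*}

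\subsection{Uniform Functions}

Write $\Delta_hg(t) = g(t + h)\overline{g(t)}$. For $g$ supported in $[Y,2Y]$, the Gowers norms are given by
\begin{equation*}
\|g\|_{U^k}^{2^k} = Y^{-k-1}\int_{\RR^{k+1}}\Delta_{h_1}\cdots\Delta_{h_k}g(t)\,dt\,dh_1\cdots dh_k.
\end{equation*}
They satisfy $\|g\|_{U^1} = |\int g|/Y$ and $\|g\|_{U^k} \ll_k \|g\|_{U^{k+1}}$. We use the generalized von Neumann inequality: if $k \geq 2$, the vectors $\bv_1, \dots, \bv_k$ are pairwise non-parallel, and the functions $g_i$ are supported in $[Y,2Y]$ and bounded by $1$, then
\begin{equation}
\label{eq:vonneumann}
\left|\int_{\RR^2}\prod_{i=1}^k g_i(\bv_i \cdot \bw)\,d\bw\right| \ll_{\bv_1,\dots,\bv_k} Y^2\|g_1\|_{U^{k-1}}.
\end{equation}
(For $k = 2$, this is a change of variables. For $k > 2$, the Cauchy-Schwarz inequality in the variable $\bv_k \cdot \bw$ removes $g_k$, and replaces each other $g_i$ with $\Delta_{\alpha_ih}g_i$, where $\alpha_i = \bv_i \wedge \bv_k \neq 0$ and $h = O(Y)$ is integrated over. Induction and H\"older's inequality finish the proof.)

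\begin{lemma}
\label{lem:uniform}
Let $g_n : \RR \to [-1,1]$ be supported in $[Y,2Y]$, with Lipschitz constants bounded independently of $n$. If $\|g_n\|_{U^3} \to 0$, then $\mathcal{D}_n(g_n) \to 0$.
\end{lemma}

\begin{proof}
The integral term is $O(\|g_n\|_{U^3})$. For the other term, we use \cref{prop:progressions} with $M = 20$. Let $V$ be the set of bottom rows of the matrices $\gamma T^j$ with $\gamma \in \mathscr{D}(A)$ and $0 \leq j \leq 40$. These matrices lie in distinct cosets in $\langle T \rangle\backslash\Gamma$, and have positive lower left entries. So $V$ consists of $O(A^2)$ pairwise non-parallel vectors, each of length $O(A)$. By \eqref{eq:unfold},
\begin{equation}
\label{eq:S}
\left|(\mu^0_A \otimes \mu_{Y'})(\mathcal{P}g_n)\right| \ll \frac{1}{A^2Y'^2}\sum_{\bw' \in \Lambda(Y')}|S(\bw')|, \qquad S(\bw) = \sum_{\bv \in V}g_n(\bv \cdot \bw).
\end{equation}

Fix $A$, and a smooth function $\chi \geq 0$ of compact support that equals $1$ on $[-4,4]^2$. Expand $\int\chi(\bw/Y')S(\bw)^4d\bw$ as a sum over $V^4$. There are $O(A^4)$ terms in which no vector appears exactly once, and each is $O(Y'^2)$. In any other term, write $\chi$ as a Fourier integral, and absorb the resulting linear phase into the functions attached to two of the directions. This does not change their $U^3$ norms, so by \eqref{eq:vonneumann} the term is $O_A(Y^2\|g_n\|_{U^3}) = o(Y'^2)$. Thus, for large $n$,
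\begin{equation*}
\int_{[-4Y',4Y']^2}S^4 \ll A^4Y'^2.
\end{equation*}

The function $S$ has Lipschitz constant $O(A^3)$. If $0 < \epsilon < 1$ and $|S(\bw)| \geq \epsilon A^2$, then $|S| \geq \epsilon A^2/2$ on a disc of radius $\asymp \epsilon/A$ about $\bw$. That disc contributes $\gg \epsilon^6A^6$ to the integral. Hence the set of such $\bw$ in $[0,2Y']^2$ meets $O(\epsilon^{-6}A^{-2}Y'^2)$ cells of the unit grid. By \cref{lem:pairs}, it contains $O(\epsilon^{-3}A^{-1}Y'^2)$ points of $\Lambda$. Since $|S| \ll A^2$ everywhere, \eqref{eq:S} is $O(\epsilon + \epsilon^{-3}A^{-1})$ for large $n$. We let $A \to \infty$, and then $\epsilon \to 0$.
\end{proof}

\subsection{Nilsequences}

Let $N$ be a connected, simply connected nilpotent Lie group, and let $\Pi$ be a lattice in $N$. A map $b : \RR \to N$ is \emph{polynomial} of degree at most $s$ if $\log b$ is. A closed connected subgroup is \emph{rational} if it meets $\Pi$ in a lattice. A \emph{horizontal character} is a continuous homomorphism $\chi : N \to \RR$ with $\chi(\Pi) \subseteq \ZZ$. We use the following consequence of the equidistribution theorem of B. Green and T. Tao \cite[Theorem 2.9 and Lemma 2.8]{GT12}.
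\begin{quote}
Given $F \in C(N/\Pi)$, $\epsilon > 0$, and $s \geq 1$, there are a finite set $\mathcal{X}$ of non-zero horizontal characters and a constant $C$ with the following property. For every $J \geq 1$ and every polynomial map $b$ of degree at most $s$, either $|J^{-1}\sum_{j=1}^JF(b(j)\Pi) - \int F| \leq \epsilon$, or some $\chi \in \mathcal{X}$ satisfies $\|\chi(b(j+1)) - \chi(b(j))\| \leq C/J$ for all $1 \leq j < J$.
\end{quote}

\begin{lemma}
\label{lem:nil}
Let $F \in C(N/\Pi)$, let $Z$ be in the Lie algebra of $N$, and let $z_n \in N$ be arbitrary. Then the functions $g_n(t) = F(\exp(tZ)z_n\Pi)$ satisfy $\mathcal{D}_n(g_n) \to 0$.
\end{lemma}

\begin{proof}
We are free to pass to subsequences. We break the proof into three steps.

\emph{Step 1: Factorization.} This is a real variable form of the factorization in \cite{GT12}. Consider all ways of writing, along a subsequence,
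\begin{equation*}
\exp(tZ)z_n = \varepsilon_n(t/Y)\,b_n(t)\,\pi_n,
\end{equation*}
where $\pi_n \in \Pi$, the maps $\varepsilon_n$ and $b_n$ are polynomial of degree bounded independently of $n$, the maps $\varepsilon_n$ converge locally uniformly to a map $\varepsilon$, and the $b_n$ take values in a fixed rational subgroup $N'$. One such way has $N' = N$. Choose one with $\dim N'$ minimal, and put $\Pi' = \Pi \cap N'$.

For a non-zero horizontal character $\chi$ of $N'/\Pi'$, write
\begin{equation*}
P_n(t) = \chi(b_n(t)) = \sum_k p_{k,n}(t/Y)^k.
\end{equation*}
By a diagonal argument, we may assume that, for every $\chi$ and $k$, the sequence $|p_{k,n}|$ is bounded or tends to infinity. We claim that it tends to infinity for some $k \geq 1$. If not, we can move an element of $\Pi'$ from $b_n$ into $\pi_n$ so that $p_{0,n}$ is bounded too. Choose $W$ in the Lie algebra of $N'$ with $\chi(\exp W) = 1$. Then $b_n(t) = \exp(P_n(t)W)b_n'(t)$ with $b_n'$ in the rational subgroup $\ker\chi$. Along a subsequence, the first factor can be absorbed into $\varepsilon_n$, contradicting minimality.

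Let $k = k(\chi) \geq 1$ be the largest index with $|p_{k,n}| \to \infty$, and put
\begin{equation*}
Q_\chi(d) = \beta_n(d/Y)^k, \qquad \beta_n = k!\,p_{k,n}.
\end{equation*}
The element $b_n(t+1)b_n(t)^{-1} = \varepsilon_n((t+1)/Y)^{-1}\exp(Z)\varepsilon_n(t/Y)$ is bounded for $0 \leq t \leq Y$. So $P_n(t) - P_n(0) = O(Y)$ at the integers of this interval, and hence
\begin{equation}
\label{eq:beta}
|\beta_n| \to \infty, \qquad \beta_n = O(Y).
\end{equation}

\emph{Step 2: Averages over progressions.} Let $\overline{F} = \int_1^2\int_{N'/\Pi'}F(\varepsilon(u)z)\,dz\,du$, and let $\epsilon > 0$. We claim that there are a finite set $\mathcal{X}$ of non-zero horizontal characters of $N'/\Pi'$ and a constant $C$ such that, for all large $M$, all large $n$, all $d \in [Y/M,4Y/M]$, and all $t_0 \in \RR$,
\begin{equation}
\label{eq:dichotomy}
\left|\frac{d}{Y}\sum_{t \in (t_0 + d\ZZ) \cap [Y,2Y)}\left(g_n(t) - \overline{F}\right)\right| \leq \epsilon \quad \text{unless } \|Q_\chi(d)\| \leq \frac{C}{M} \text{ for some } \chi \in \mathcal{X}.
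\end{equation}
Split $[1,2)$ into a fixed number of equal intervals, on each of which the function $F(\varepsilon(u)\,\cdot)$ varies by at most $\epsilon/10$. Freeze $u$ in each of them, and apply the Green-Tao theorem, with accuracy $\epsilon/10$, to the corresponding part of the progression. That part has $\asymp_\epsilon M$ terms. If the first alternative always holds, we get the inequality in \eqref{eq:dichotomy}. Otherwise, for some $\chi$, the first differences of $P_n$ along a part of the progression are within $O_\epsilon(1/M)$ of integers, and hence so are its $k$th differences. The coefficients $p_{l,n}$ with $l > k$ are bounded, so these $k$th differences equal $Q_\chi(d) + O_\chi(1/M)$. This proves \eqref{eq:dichotomy}.

For fixed $M$ and $d$ uniform in $[Y/M,4Y/M]$, each $Q_\chi(d)$ equidistributes modulo $1$ as $n \to \infty$. So if $M > 2C\#\mathcal{X}$, some $d$ is not exceptional. Averaging \eqref{eq:dichotomy} over $t_0 \in [0,d)$ shows that $Y^{-1}\int_Y^{2Y}g_n \to \overline{F}$. It remains to show that $\mu_Y(g_n - \overline{F}) \to 0$.

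\emph{Step 3: The common differences are rarely exceptional.} Fix $M$, a character $\chi \in \mathcal{X}$, and an integer $l \neq 0$. We show that
\begin{equation}
\label{eq:weyl}
\lim_{A \to \infty}\limsup_{n \to \infty}\left|\iint e(lQ_\chi(ay'))\,d\mu^0_A\,d\mu_{Y'}\right| = 0.
\end{equation}
We may restrict $\mu^0_A$ to the set $\Lambda_0^\ast(A)$ of \cref{thm:separation}. Let $\omega(a)$ be the mass of the points of that set at height $a$. The second claim of the theorem gives $\omega(a) \ll 1/(AK(A))$. Put
\begin{equation*}
\Sigma(t) = \sum_a\omega(a)\,e(lQ_\chi(at)).
\end{equation*}
For fixed $A$, this is a fixed finite sum. Since $|\beta_n| \to \infty$, its terms become orthogonal, and
\begin{equation*}
\limsup_{n \to \infty}\frac{1}{Y'}\int_{Y'/2}^{3Y'}|\Sigma(t)|^2dt \ll \sum_a\omega(a)^2 \ll \frac{1}{AK(A)}.
\end{equation*}
By \eqref{eq:beta}, $\Sigma$ has Lipschitz constant $O(A)$ on this interval. So if $0 < \eta < 1$ and $|\Sigma(t)| \geq \eta$, then $|\Sigma| \geq \eta/2$ on an interval of length $\asymp \eta/A$ about $t$. The set of such $t$ in $[Y',2Y']$ is therefore covered by $O(\eta^{-3}Y'/K(A))$ unit intervals. \Cref{lem:pairs} gives
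\begin{equation*}
\limsup_{n \to \infty}\mu_{Y'}(|\Sigma|) \ll \eta + (\eta^3K(A))^{-1/2},
\end{equation*}
and \eqref{eq:weyl} follows because $K(A) \to \infty$.

Majorize the indicator of $\{\|u\| \leq C/M\}$ by a trigonometric polynomial of mean at most $3C/M$. By \eqref{eq:weyl}, the pairs $(\gamma,\bw')$ for which $d = ay'$ is exceptional have measure at most $3C\#\mathcal{X}/M$ in the limit. Now \eqref{eq:dichotomy} and \cref{prop:progressions} give
\begin{equation*}
\limsup_{n \to \infty}|\mu_Y(g_n - \overline{F})| \leq \epsilon + O_F(C\#\mathcal{X}/M).
\end{equation*}
As $C$ and $\mathcal{X}$ do not depend on $M$, we can let $M \to \infty$, and then $\epsilon \to 0$.
\end{proof}

\subsection{Equidistribution of the Heights}

We use the arithmetic regularity lemma \cite[Theorem 1.2]{GT10} in the following form. Given $\epsilon', \delta > 0$, every function $f$ from a finite interval of integers to $[0,1]$ is a sum $f^{\mathrm{nil}} + f^{\mathrm{sml}} + f^{\mathrm{unf}}$ of functions bounded by $1$, where $\|f^{\mathrm{sml}}\|_{L^2} \leq \epsilon'$ and $\|f^{\mathrm{unf}}\|_{U^3} \leq \delta$ in the normalized discrete norms, and $f^{\mathrm{nil}}(j) = F(p(j)\Pi)$. Here $N/\Pi$ belongs to a finite list of filtered nilmanifolds of degree at most $2$, the polynomial sequence $p$ is adapted to the filtration, and $F$ has bounded Lipschitz norm. The list and the bound depend only on $\epsilon'$ and $\delta$. (The virtual nilsequence of \cite{GT10} takes this form after adjoining two circle factors.)

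\begin{proof}[Proof of \cref{thm:heights}]
We first show that
\begin{equation}
\label{eq:dual}
\mathcal{D}_n(g_n) \to 0 \quad \text{whenever the $g_n$ are uniformly bounded and uniformly Lipschitz.}
\end{equation}
We may assume that $0 \leq g_n \leq 1$, and that the Lipschitz constants are at most $B \geq 1$. Let $0 < \epsilon < 1/2$, and put $\eta = \epsilon/B$. Let $J_n$ be the set of integers $j$ with $[\eta(j-1),\eta(j+1)] \subseteq [Y,2Y]$. For $f : J_n \to [-1,1]$, define its interpolation by
\begin{equation*}
\widetilde{f}(t) = \sum_{j \in J_n}f(j)\Psi(t/\eta - j), \qquad \Psi(u) = \max(0,1 - |u|).
\end{equation*}
This function is $(2/\eta)$-Lipschitz. It is an average of translates of the step function $f(\lfloor t/\eta\rfloor)$, so the Gowers-Cauchy-Schwarz inequality gives $\|\widetilde{f}\|_{U^3} \ll \|f\|_{U^3}$. Since \cref{lem:uniform} holds along every sequence, there is a $\delta > 0$ such that $\|f\|_{U^3} \leq \delta$ implies $|\mathcal{D}_n(\widetilde{f})| \leq \epsilon$ for all large $n$.

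Put $f_n(j) = g_n(\eta j)$. Then $|\widetilde{f}_n - g_n| \leq \epsilon$ on $[Y + 1,2Y - 1]$, and the two end intervals are negligible by \cref{lem:pairs}. Decompose $f_n$ using this $\delta$ and $\epsilon' = \epsilon^2\sqrt{\eta}$. The uniform part contributes at most $\epsilon$ to $\mathcal{D}_n$. The interpolation of the small part exceeds $\epsilon$ in absolute value only on $O(\epsilon^2Y)$ unit intervals, so it contributes $O(\epsilon)$ by \cref{lem:pairs}.

For the structured part, we pass to a subsequence along which $N/\Pi$ is fixed, and the functions on it converge uniformly to some $F$. We realize the interpolation on a fixed nilflow, using the lifting construction of \cite[Appendix C]{GTZ}. The polynomial sequences adapted to the filtration extend to polynomial maps on $\RR$. They form a connected, simply connected nilpotent Lie group $N^\sharp$, in which the sequences that map $\ZZ$ into $\Pi$ form a lattice $\Pi^\sharp$. The shifts $p \mapsto p(\cdot + u)$ are unipotent automorphisms of $N^\sharp$. So $(N^\sharp \rtimes \RR)/(\Pi^\sharp \rtimes \ZZ)$ is a nilmanifold, and
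\begin{equation*}
F^\sharp(u \cdot p) = \sum_{j \in \ZZ}\Psi(u - j)F(p(j)\Pi), \qquad u \in \RR,\ p \in N^\sharp,
\end{equation*}
is a well-defined continuous function on it. Away from the end intervals, the interpolation of the structured part is $F^\sharp((t/\eta) \cdot p_n) + o(1)$ for some $p_n \in N^\sharp$. By \cref{lem:nil}, it contributes $o(1)$. Every subsequence thus has a further subsequence along which $\limsup|\mathcal{D}_n(g_n)| \ll \epsilon$. This proves \eqref{eq:dual}.

Now let $\psi$ be Lipschitz with compact support. Let $s(t)$ be the sign of the expression inside the absolute value in the theorem, and put $g(y) = \int_Y^{2Y}s(t)\psi(y - t)\,dt$. These functions are uniformly bounded and uniformly Lipschitz. The average in the theorem equals $\kappa\mathcal{D}_n(g) + o(1)$, where the error comes from heights within $O(1)$ of $Y$ and $2Y$. So it tends to $0$. A general $\psi$ lies between two Lipschitz functions of compact support whose integrals are arbitrarily close.
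\end{proof}

\section{The Poisson Law Along Horizontal Lines}
\label{sec:poisson}

We identify locally finite sets with counting measures, and use the vague topology. Fix $t \in \RR$. A bounded window about $(x,t)^T$ meets finitely many lines that contain points of $\Lambda$. Apart from the horizontal axis, which has finitely many points, each of these lines is periodic. By Weyl's theorem on linear flows on tori, the law of $\Lambda - (x,t)^T$, with $x$ uniform in $[0,X]$, converges as $X \to \infty$. We denote the limit by $\PP_t$.

\begin{theorem}
\label{thm:poisson}
Assume \eqref{eq:hypothesis}. There is a set $E \subset (0,\infty)$ of density zero such that $\PP_t$ converges weakly to the law of the Poisson process of intensity $\kappa$ on $\RR^2$ as $t \to \infty$ outside $E$.
\end{theorem}

We first need the following proposition. Its proof follows the usual pattern of Poisson approximation by first and second moments (compare \cite{AGG}), with Galois conjugation supplying the independence. We write $\langle h \rangle = \lim_{X \to \infty}X^{-1}\int_0^Xh(x)\,dx$.

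\begin{proposition}
\label{prop:lines}
Fix $H, C_0 \geq 1$, and a modulus of continuity $\omega$. Let $c_1, \dots, c_n \geq K$ be distinct real numbers in an interval of length $2H$. Let $P_i \subset \RR$ be a $K$-separated set of period $c_i$ and density $\rho_i$. Suppose that
\begin{equation*}
\sum_i\rho_i \leq C_0, \qquad \text{and} \qquad \sum_{i \,:\, m(c_i) \in J}\rho_i \leq \frac{2}{K} \quad \text{for every closed interval $J$ of length $K$}.
\end{equation*}
Let $\psi_i : \RR \to [0,1]$ be supported in $[-H,H]$ with modulus of continuity $\omega$, and put $h_i(x) = \sum_{p \in P_i}\psi_i(p - x)$. Then, uniformly in all of these data as $K \to \infty$,
\begin{equation*}
\Big\langle\prod_i(1 - h_i)\Big\rangle = \exp\Big(-\sum_i\langle h_i\rangle\Big) + o(1).
\end{equation*}
\end{proposition}

\begin{proof}
Implied constants may depend on $H$ and $C_0$. We take $K > 4H$, so that $0 \leq h_i \leq 1$ and $\langle h_i\rangle \ll \rho_i$. The proof rests on two observations.

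The first is a bound for two lines. For $i \neq j$ and any $s, s' \in \RR$,
\begin{equation}
\label{eq:twolines}
\begin{gathered}
\text{the set of $x$ such that $P_i$ meets $x + s + [-2H,2H]$ and $P_j$ meets $x + s' + [-2H,2H]$}\\
\text{has upper density $O(\rho_i\rho_j)$.}
\end{gathered}
\end{equation}
It is enough to check this when $P_i$ and $P_j$ are single progressions. The first condition confines $x$ to intervals of length $4H$, spaced $c_i$ apart. The second can hold in the $k$th of them only if $kc_i$ lies in a fixed interval of length $8H$ modulo $c_j$. The sequence $kc_i$ equidistributes in a closed subgroup of $\RR/c_j\ZZ$. That subgroup contains the non-zero element $c_i - c_j$, so its gaps are at most $2H$. The proportion of admissible $k$ is thus at most $10H/c_j$, which proves \eqref{eq:twolines}.

The second is a symmetry. For any $z \in \CC$, the joint distribution of the functions $h_j$ is unchanged by the substitution
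\begin{equation}
\label{eq:galoisflow}
h_j(x) \longmapsto h_j(x + s_j), \qquad s_j = c_j\operatorname{Re}(z/c_j^\sigma).
\end{equation}
Indeed, $(x/c_j)_j$ equidistributes in the subtorus of $\RR^n/\ZZ^n$ annihilated by the integer vectors $(k_j)$ with $\sum k_j/c_j = 0$. Applying $\sigma$ to such a relation gives $\sum k_j/c_j^\sigma = 0$. So $(s_j/c_j)_j$ belongs to the subtorus, and translation by it preserves Haar measure.

Order the indices so that $m_i = m(c_i)$ is non-decreasing. Fix a small $\epsilon > 0$. Since each $\rho_i \leq 2/K$, for large $K$ we can split the indices into consecutive blocks $I_1, \dots, I_{r_0}$, with $r_0 = O(1/\epsilon)$, each of total density at most $\epsilon$. Put
\begin{equation*}
F_r = \prod_{j \in I_{r+1} \cup \dots \cup I_{r_0}}(1 - h_j), \qquad u_r = \sum_{i \in I_r}\langle h_i\rangle.
\end{equation*}
We claim that, for each $r \geq 1$,
\begin{equation}
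\label{eq:decouple}
\sum_{i \in I_r}\langle h_iF_r\rangle = u_r\langle F_r\rangle + o(1).
\end{equation}

Let $I_r'$ consist of the $i \in I_r$ with $m_i \leq \max_{j \in I_r}m_j - K$. The other indices of $I_r$ have total density at most $2/K$, so we can ignore them. For $i \in I_r'$ and $0 \leq s \leq K$, apply \eqref{eq:galoisflow} with $z = sc_i^\sigma/c_i$. Then $s_i = s$, while for every $j$ that occurs in $F_r$,
\begin{equation*}
|s_j| \leq Ke^{m_i - m_j} \leq Ke^{-K}.
\end{equation*}
The difference $|h_j(x + s_j) - h_j(x)|$ is at most $\omega(Ke^{-K})$, and it vanishes unless $P_j$ meets $x + [-2H,2H]$. Summing \eqref{eq:twolines} over $j$, we get
\begin{equation*}
\langle h_iF_r\rangle = \Big\langle h_i(\cdot + s)\prod_j(1 - h_j(\cdot + s_j))\Big\rangle = \langle h_i(\cdot + s)F_r\rangle + O\left(\omega(Ke^{-K})\rho_i\right).
\end{equation*}
We average over $s$. Up to a total error $o(1)$, this replaces each $h_i$ in \eqref{eq:decouple} with
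\begin{equation*}
\overline{h}_i(x) = \frac{1}{K}\int_0^Kh_i(x + s)\,ds,
\end{equation*}
which has the same mean.

As $P_i$ is $K$-separated, $\overline{h}_i \ll 1/K$, and so $\overline{h}_i$ has variance $O(\rho_i/K)$. If $c_i/c_j \notin \QQ$, then $\overline{h}_i$ and $\overline{h}_j$ have covariance zero. If $c_i/c_j \in \QQ$ and $i \neq j$, then $m_i = m_j$, and the covariance is $O(\rho_i\rho_j)$ by \eqref{eq:twolines}. For each $i$, the sum of $\rho_j$ over these $j$ is at most $2/K$. The variance of $\sum_{i \in I_r'}\overline{h}_i$ is therefore $O(1/K)$. Since $0 \leq F_r \leq 1$, this proves \eqref{eq:decouple}.

Finally, $\prod_{i \in I_r}(1 - h_i)$ differs from $1 - \sum_{i \in I_r}h_i$ by at most the sum of $h_ih_j$ over $i < j$ in $I_r$. This sum has mean $O(\epsilon^2)$ by \eqref{eq:twolines}. Hence
\begin{equation*}
\langle F_{r-1}\rangle = (1 - u_r)\langle F_r\rangle + O(\epsilon^2) + o(1) = e^{-u_r}\langle F_r\rangle + O(\epsilon^2) + o(1).
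\end{equation*}
Iterating from $F_{r_0} = 1$ gives $\langle F_0\rangle = \exp(-\sum_r u_r) + O(\epsilon) + o(1)$. We let $K \to \infty$, and then $\epsilon \to 0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:poisson}]
Let $f \geq 0$ be continuous and supported in $[-H,H]^2$, with $H \geq 1$. The Laplace functionals of $\PP_t$ and of the Poisson process at $f$ are
\begin{equation*}
\mathcal{L}_t(f) = \Big\langle\exp\Big(-\sum_{\bw \in \Lambda}f(\bw - (x,t)^T)\Big)\Big\rangle, \qquad \mathcal{L}(f) = \exp\Big(-\kappa\int_{\RR^2}(1 - e^{-f})\Big).
\end{equation*}
We show that
\begin{equation}
\label{eq:laplace}
\frac{1}{Y}\int_Y^{2Y}|\mathcal{L}_t(f) - \mathcal{L}(f)|\,dt \to 0.
\end{equation}

Let $t \in (Y + H,2Y - H)$, and let $\rho^{\mathrm{bad}}(t)$ be the sum of $1/y$ over the points of $\Lambda(Y) \setminus \Lambda^\ast(Y)$ with $|y - t| \leq H$. By \cref{thm:separation}, its average over $t$ is $o(1)$. Replacing $\Lambda$ with $\langle T \rangle\Lambda^\ast(Y)$ changes $\mathcal{L}_t(f)$ by at most $2H\rho^{\mathrm{bad}}(t)$.

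Let $c_i$ be the heights of $\Lambda^\ast(Y)$ in $[t - H,t + H]$. Let $P_i$ be the set of $x$-components of the points of $\langle T \rangle\Lambda^\ast(Y)$ at height $c_i$, and put $\psi_i(s) = 1 - e^{-f(s,c_i - t)}$. For large $Y$, a window contains at most one point from each line, so the modified Laplace functional is $\langle\prod_i(1 - h_i)\rangle$. Also,
\begin{equation*}
\sum_i\langle h_i\rangle = \sum_i\rho_i\psi(c_i - t), \qquad \psi(u) = \int_\RR(1 - e^{-f(s,u)})\,ds.
\end{equation*}
By \cref{thm:heights}, for all $t$ outside a set of measure $o(Y)$, we have
\begin{equation*}
\rho^{\mathrm{bad}}(t) = o(1), \qquad \sum_i\rho_i \leq 2\kappa H + 1, \qquad \sum_i\langle h_i\rangle = \kappa\int_{\RR^2}(1 - e^{-f}) + o(1).
\end{equation*}
The remaining hypotheses of \cref{prop:lines} are the two claims of \cref{thm:separation}. The proposition now gives \eqref{eq:laplace}.

By \eqref{eq:laplace} and a diagonal argument, there is a single set $E$ of density zero outside which $\mathcal{L}_t(f) \to \mathcal{L}(f)$ for all $f$ in a given countable family. Take a family that is closed under positive rational multiples, and is uniformly dense among the non-negative continuous functions supported in each square $[-H,H]^2$, $H \in \ZZ_{>0}$. Convergence of the Laplace functionals on this family gives tightness and identifies the limit \cite[Chapter 4]{Kallenberg}.
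\end{proof}

\begin{remark}
In \cref{thm:poisson}, the length of the horizontal segment tends to infinity before its height does, and the proof gives no rate. We do not prove a Poisson law for a window placed uniformly in a large disc, which we expect to hold as well. Our argument also says nothing about the non-arithmetic lattices for which \eqref{eq:hypothesis} fails. None of those is a Veech group or a Hecke triangle group.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Holes and Patterns}

We say that a set $\Lambda \subset \RR^2$ \emph{contains every pattern} if the following holds. For every open disc $D$, every finite set $F \subset D$, possibly empty, and every sufficiently small $\epsilon > 0$, some translate of $\Lambda$ meets $D$ in exactly $\#F$ points, one within $\epsilon$ of each point of $F$. The translates of such a set are dense in the space of closed subsets of $\RR^2$ with the Chabauty topology.

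\begin{corollary}
\label{cor:patterns}
Assume \eqref{eq:hypothesis}. Then $\Lambda$ contains every pattern. Moreover, for all large $t \notin E$, a given pattern occurs in $\Lambda - (x,t)^T$ for a set of $x$ of positive lower density. In particular, $\Lambda$ misses arbitrarily large discs, and there are arbitrarily small discs that contain arbitrarily many of its points.
\end{corollary}

\begin{proof}
Take $\epsilon$ so small that the open $\epsilon$-discs about the points of $F$ are disjoint and contained in $D$. The configurations with exactly one point in each of these discs, and no other point in $\overline{D}$, form an open set. The Poisson process gives it positive probability. By \cref{thm:poisson} and the portmanteau theorem, so does $\PP_t$ for all large $t \notin E$. A second application of the portmanteau theorem, as $X \to \infty$, gives the lower density.
\end{proof}

\subsection{The Holonomy Vectors of Lattice Surfaces}

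Let $\Hol(\mathcal{M})$ be the set of holonomy vectors of the saddle connections of a translation surface $\mathcal{M}$. A subset of the plane is \emph{relatively dense} if it meets every disc of some fixed radius. The first claim below answers Question 1 of \cite{Wu}.

\begin{corollary}
\label{cor:surfaces}
Let $\mathcal{M}$ be a lattice surface. The following are true.
\begin{enumerate}
\item The set $\Hol(\mathcal{M})$ is not relatively dense.
\item If $\mathcal{M}$ is non-arithmetic, then $\Hol(\mathcal{M})$ satisfies \cref{thm:poisson} in every saddle connection direction.
\item The surface $\mathcal{M}$ is non-arithmetic if and only if $\Hol(\mathcal{M})$ contains every pattern.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\Hol(\mathcal{M})$ is a finite union of discrete orbits of the Veech group, and every saddle connection direction is a cusp direction \cite{V89}. If $\mathcal{M}$ is non-arithmetic, then its trace field is not $\QQ$ \cite{GJ}. That field is generated by the trace of any hyperbolic element \cite{KS}. So for hyperbolic $\gamma_0$, the number $\tr(\gamma_0^2) = \tr(\gamma_0)^2 - 2$ is irrational. Thus \eqref{eq:hypothesis} holds, and \cref{thm:poisson} and \cref{cor:patterns} apply after a rotation.

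If $\mathcal{M}$ is arithmetic, then it is tiled by parallelograms \cite{GJ}. So $\Hol(\mathcal{M})$ lies in a lattice in $\RR^2$, and does not contain every pattern. In this case, the first claim was proved by Wu \cite{Wu}.
\end{proof}

\subsection{The Orbits $\Lambda_q$ and the $G_q$-Farey Fractions}

Let $\varphi_q$ be the function $\varphi$ for $\Lambda_q$. It counts the $G_q$-Farey fractions in $[0,\lambda_q)$ with a given denominator. The modular orbifold of $G_q$ has area $\pi(1 - 2/q)$ and cusp width $\lambda_q$, so the density of $\Lambda_q$ is
\begin{equation*}
\kappa_q = \frac{2q\lambda_q}{(q - 2)\pi^2}
\end{equation*}
(see \cite[\S 1.2]{BF}). Since $\Lambda_q$ is symmetric about the line $y = x$, the following also holds for vertical lines, which is the convention of \cite{Taha}.

\begin{corollary}
\label{cor:hecke}
For any integer $q \geq 3$, the following are equivalent.
\begin{enumerate}
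\item The integer $q$ is not $3$, $4$, or $6$.
\item The set $\Lambda_q$ satisfies the Poisson law of \cref{thm:poisson}, with intensity $\kappa_q$.
\item The set $\Lambda_q$ contains every pattern.
\item For every $h > 0$,
\begin{equation*}
\sum_{t \leq c \leq t + h}\varphi_q(c) \sim \kappa_q\lambda_q\,ht
\end{equation*}
as $t \to \infty$ outside a set of density zero.
\end{enumerate}
\end{corollary}

\begin{proof}
The product of the two generators of $G_q$ has trace $\lambda_q$, and $\lambda_q^2 = 2 + 2\cos(2\pi/q)$ is rational only for $q = 3, 4, 6$. For any other $q$, the last three claims follow from \cref{thm:poisson}, \cref{cor:patterns}, and \cref{thm:heights}. For $q = 3, 4, 6$, both components of each vector of $\Lambda_q$ belong to $\ZZ \cup \lambda_q\ZZ$. A unit square then contains a bounded number of points, and for small $h$ a positive proportion of the intervals $[t,t + h]$ contain no height. So all three claims fail.
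\end{proof}

\end{document}
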